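\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\occ}{\mathfrak{O}}
\newcommand{\eff}{\mathfrak{E}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Random Subwords of Long and Non-Alternating Words}
\author{Claude}
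\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each letter of a word in the adjacent transpositions of $\mathfrak S_n$ independently with probability $p$, and let $v$ be the product of the kept letters. Defant found the leading term of the expected number of inversions of $v$ for alternating words whose letter multiplicities are neither too large nor too small. We determine this expectation for every alternating word, with an error $O(n/(1-p))$ that is optimal for fixed $p$. This includes the crossover to the uniform permutation. For arbitrary words, we prove a version of Defant's formula with weighted multiplicities and an explicit error term. For every reduced word of every permutation, we show that his formula is correct up to a factor depending only on $p$, but we exhibit reduced words for the decreasing permutation for which its constant is wrong. We also prove a law of large numbers.
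\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Random Subwords}
Write $[n]=\{1,\dots,n\}$ and $s_i=(i\ \,i+1)\in\mathfrak S_n$. A \emph{word} is a sequence $\ww=s_{i_1}\cdots s_{i_K}$ with each $i_t\in[n-1]$, and $\occ_i$ denotes the number of $t$ with $i_t=i$. The word is \emph{reduced} if its product $w$ has exactly $K$ inversions. It is \emph{alternating} if, for each $i\in[n-2]$, erasing all letters except $s_i$ and $s_{i+1}$ leaves a word with no two equal neighbors. Given $p\in(0,1)$, keep each letter independently with probability $p$, and let $v$ be the product of the kept letters. We study its number of inversions $\inv(v)$. Throughout,
\[\theta=\frac{p}{1-p}.\]

For the staircase word $(s_{n-1})(s_{n-2}s_{n-1})\cdots(s_1\cdots s_{n-1})$, Morales, Panova, Petrov, and Yeliussizov \cite{MPPY} determined $\EE\inv(v)$ up to a factor of $2$. Defant \cite[Theorem~1.1]{Defant} then proved that
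\begin{equation}\label{eq:Defant}
\EE\inv(v)=(1+o(1))\sqrt{2\theta/\pi}\,\sum_{i=1}^{n-1}\sqrt{\occ_i}
\end{equation}
for fixed $p$ and every sequence of alternating words such that, for a small constant $c>0$,
\begin{equation}\label{eq:hyp}
\max_i\occ_i=o\big(n^2/(\log n)^{1+c}\big)\quad\text{and}\quad|\{i:\occ_i\le n^{2c}\}|=o(n^{1-c}).
\end{equation}
We know of no stronger result. In \cite[Sections~6.2 and~6.3]{Defant}, he asked what happens for longer words and for reduced words that are not alternating.

Our first theorem removes both conditions in \eqref{eq:hyp} and allows $p$ to vary. For $s\geq0$, let
\[\Psi(s)=\frac{8}{\pi^2}\sum_{k\ge1\text{ odd}}\frac{e^{-\pi^2k^2s/2}}{k^2}\qquad\text{and}\qquad\Gamma(s)=\frac{1-\Psi(s)^2}{4}.\]
The function $\Gamma$ increases from $0$ to $\Gamma(\infty)=1/4$. We will see in Section~\ref{sec:alt} that
\begin{equation}\label{eq:Gamma}
\sqrt{2s/\pi}-2s\le\Gamma(s)<\sqrt{2s/\pi}\qquad(s>0).
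\end{equation}

\begin{theorem}\label{thm:alt}
For every $n\ge2$, every $p\in(0,1)$, and every alternating word,
\[\EE\inv(v)=n\sum_{i=1}^{n-1}\Gamma\!\left(\frac{\theta\,\occ_i}{n^2}\right)+O\!\left(\frac{n}{1-p}\right).\]
The implied constant is absolute.
\end{theorem}

\begin{corollary}\label{cor:alt}
Fix $p$, and consider a sequence of alternating words, one for each $n$.
\begin{enumerate}
\item If $K/n^3\to\lambda\in(0,\infty]$, then $\EE\inv(v)/n^2\to\Gamma(\theta\lambda)$.
\item If $\frac1n\sum_i\sqrt{\occ_i}\to\infty$, then \eqref{eq:Defant} holds if and only if $K=o(n^3)$.
\end{enumerate}
\end{corollary}

\begin{example}
For the staircase word, Theorem~\ref{thm:alt} and \eqref{eq:Gamma} give
\[\EE\inv(v)=\frac{2\sqrt2}{3\sqrt\pi}\sqrt\theta\,n^{3/2}+O\!\left(\frac n{1-p}\right).\]
The first term dominates as long as $n\theta\to\infty$ and $\theta/n\to0$. For the word $((s_1s_3\cdots)(s_2s_4\cdots))^{\varrho}$, we obtain $n^2\,\Gamma(\theta\varrho/n^2)+O(n/(1-p))$ for all $\varrho$. This answers the question in \cite[Section~6.3]{Defant}.
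\end{example}

\begin{remark}
For fixed $p$, the error term cannot be improved. Indeed, the word $s_1s_2\cdots s_{n-1}$ has $\EE\inv(v)=p(n-1)$, whereas the main term is $(\sqrt{2\theta/\pi}+o(1))n$, and $p<\sqrt{2\theta/\pi}$. This word also shows that the assumption in Corollary~\ref{cor:alt}(2) cannot be dropped.
\end{remark}

\subsection{Arbitrary Words}
Without alternation, the order of the letters matters. For instance, $s_1^ms_2^m\cdots s_{n-1}^m$ has $\inv(v)<n$ for every $m$. We account for this by counting letters with weights.

Given real numbers $\omega_1,\dots,\omega_K$, let $\eff_t(i)$ be the sum of the $\omega_r$ with $r\le t$ and $i_r=i$. In particular, $\eff_t(0)=\eff_t(n)=0$. We call $(\omega_t)$ a \emph{weighting} if $\eff_t(i)\ge0$ for all $t$ and $i$. With $i=i_t$, put
\[\alpha_t=\theta\big(\eff_{t-1}(i)-\eff_{t-1}(i-1)\big),\quad\beta_t=\theta\big(\eff_{t-1}(i+1)-\eff_{t-1}(i)\big),\quad\varepsilon_t=\frac{\omega_t}{1-p}-1-\beta_t+\alpha_t.\]
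The $t$-th letter is \emph{balanced} if $\varepsilon_t=0$, that is, if
\begin{equation}\label{eq:balance}
\omega_t=1-p+p\big(\eff_{t-1}(i-1)-2\eff_{t-1}(i)+\eff_{t-1}(i+1)\big).
\end{equation}
For $K\geq1$, define $\sigma>0$ and $\delta>0$ by
\[\sigma^2=\frac{\theta K}{n},\qquad\delta^4=\frac1K\sum_{t=1}^K\left(\varepsilon_t^4+\frac{1+\alpha_t^4+\beta_t^4}{\sigma^4}\right).\]

\begin{theorem}\label{thm:weights}
For every $p$, every nonempty word, and every weighting with $\delta\le1$,
\[\EE\inv(v)=\sqrt{2\theta/\pi}\,\sum_{i=1}^{n-1}\sqrt{\eff_K(i)}+O\big(\delta^{1/6}\sqrt{\theta nK}\big).\]
\end{theorem}

Every word has a \emph{canonical weighting}, computed by the recursion \eqref{eq:balance}. For this weighting, $\alpha_t$ and $\beta_t$ are the mean displacements of the two entries on which the $t$-th letter acts. Thus $\delta$ is small when $\sigma$ is large and these mean displacements are small compared with $\sigma$. In examples, it is easier to guess a weighting that balances most of the letters.

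\begin{example}
The word $(s_1\cdots s_{n-1})(s_{n-2}\cdots s_1)(s_2\cdots s_{n-2})(s_{n-3}\cdots s_2)\cdots$ is a reduced word for the decreasing permutation, and it is not alternating. Fix $p$, and give every letter weight $1$. Then $\alpha_t$, $\beta_t$, and $\varepsilon_t$ are bounded, and each letter is balanced unless it is first or last in its parentheses. So $\delta\to0$, and \eqref{eq:Defant} holds for this word.
\end{example}

We now turn to general reduced words. For $w\in\mathfrak S_n$, let $d_j(w)=|\{x\le j:w(x)>j\}|$.

\begin{theorem}\label{thm:reduced}
There is an absolute constant $c>0$ such that the following statements hold.
\begin{enumerate}
\item Every word satisfies $\EE\inv(v)\le\sqrt{2\theta}\,\sum_i\sqrt{\occ_i}$.
\item Every reduced word, for any permutation $w$, satisfies $\EE\inv(v)\ge c\,p(1-p)\sum_i\sqrt{\occ_i}$ and
\[\sum_i\sqrt{d_i(w)}\le\sum_i\sqrt{\occ_i}\le\sqrt6\,\sum_i\sqrt{d_i(w)}.\]
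\item For even $n$, there are reduced words for the decreasing permutation such that, for each fixed $p$,
\[\EE\inv(v)=\left(\frac{10}{3\sqrt3}-1+o(1)\right)\sqrt{\theta/\pi}\;n^{3/2},\]
while the right side of \eqref{eq:Defant} is $\big(\frac{1+2\sqrt2}{4}+o(1)\big)\sqrt{\theta/\pi}\;n^{3/2}$.
\end{enumerate}
\end{theorem}

So for reduced words and fixed $p$, the order of magnitude of $\EE\inv(v)$ depends only on $w$. It is $n^{3/2}$ for every reduced word for the decreasing permutation. The two constants in (3) are $0.924\ldots$ and $0.957\ldots$, so \eqref{eq:Defant} itself does not extend to all such words.

Finally, the number of inversions is close to its mean.

\begin{theorem}\label{thm:conc}
For every $p$ and every word,
\[\EE\,\big|\inv(v)-\EE\inv(v)\big|=O\big(n+n^{1/3}(\EE\inv(v))^{2/3}\big).\]
Hence $\inv(v)/\EE\inv(v)\to1$ in probability whenever $\EE\inv(v)/n\to\infty$.
\end{theorem}

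The conjecture in \cite{MPPY} about the staircase word asserts convergence in probability of $\inv(v)/n^{3/2}$. Defant proved convergence of the mean, and Theorem~\ref{thm:conc} supplies the rest.

There is earlier work on products of independent, uniformly chosen adjacent transpositions. Eriksson, Eriksson, and Sj\"ostrand \cite{EES} treated that model by heat flow and reflection, and Berestycki and Durrett \cite{BD} described its longest time scale by reflecting Brownian motions. The function $\Gamma$ appears in Bousquet-M\'elou's analysis \cite{BM} of that time scale. Defant, Jiradilok, and Mossel \cite{DJM} studied random subwords of powers of a fixed word in a fixed affine Weyl group, and they observed that the order of the letters affects the answer there.

\subsection{Proof Strategy and Outline}
The proof in \cite{Defant} follows two interacting pipes in a random pipe dream. We avoid the interaction through an identity, valid for all words, that expresses $\EE\inv(v)$ in terms of the probabilities $\PP(v(x)=y)$. It is proved in Section~\ref{sec:exact}. The underlying algebra, that a reflection acts linearly through its rank-one part on exterior powers, is familiar; compare \cite{HPS} and the eigenfunctions in \cite{Wilson}.

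In Section~\ref{sec:alt}, we prove Theorem~\ref{thm:alt} by unfolding a single pipe and reading it one column at a time. A similar random walk description of a pipe is used in \cite[Section~5]{MPPY}. In Section~\ref{sec:weights}, we prove Theorem~\ref{thm:weights} by an energy estimate modeled on the corrector method of homogenization theory \cite{BLP}. Sections~\ref{sec:reduced} and~\ref{sec:conc} prove Theorems~\ref{thm:reduced} and~\ref{thm:conc}. Section~\ref{sec:future} lists what remains open.

\subsection{Notation and Conventions}
Implied constants and the constants $C$ are absolute unless we say otherwise. Let $v_t$ be the product of the kept letters among the first $t$. Thus $v=v_K$, and a kept letter $s_i$ swaps the entries in positions $i$ and $i+1$. The inverse $v^{-1}$ is the random permutation associated with the reversed word.

We let $Z$ be a standard normal variable, and we set $\sgn0=0$. For integrable real random variables, the Wasserstein distance is
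\[W(X,X')=\int_\RR|\PP(X\le y)-\PP(X'\le y)|\,dy=\frac12\int_\RR|\EE\sgn(X-y)-\EE\sgn(X'-y)|\,dy.\]
It is also the supremum of $\EE f(X)-\EE f(X')$ over $1$-Lipschitz functions $f$.

Let $H_j=\EE\,d_j(v)$. Diaconis and Graham \cite{DG} proved that $\inv(w)\le\sum_x|w(x)-x|\le2\inv(w)$ for every $w$. The middle sum equals $2\sum_jd_j(w)$, so
\begin{equation}\label{eq:DG}
\sum_jH_j\le\EE\inv(v)\le2\sum_jH_j.
\end{equation}

\section{An Exact Formula}\label{sec:exact}

Let $\ba_i=\mathbf e_i-\mathbf e_{i+1}\in\RR^n$ and $A_i=I-p\,\ba_i\ba_i^\top$. For any function $\varphi$ on $[n]$, the vectors $f_t=(\EE\,\varphi(v_t(x)))_{x\in[n]}$ satisfy
\begin{equation}\label{eq:evolve}
f_t=A_{i_t}f_{t-1}.
\end{equation}
Hence the matrix $M(x,y)=\PP(v(x)=y)$ equals $A_{i_K}\cdots A_{i_1}$. For $x\in[n]$ and $y\in\RR$, let
\[F(x,y)=\EE\sgn(v(x)-y)\qquad\text{and}\qquad F^*(x,y)=\EE\sgn(v^{-1}(x)-y).\]
Let $S$ be the $n\times n$ matrix $S(x,y)=\sgn(x-y)$, and let $\langle\cdot,\cdot\rangle$ be the entrywise inner product.

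\begin{proposition}\label{prop:exact}
For every word,
\[4\,\EE\inv(v)=n(n-1)-\langle S,MSM^\top\rangle=n(n-1)+\sum_{x,y\in[n]}F(x,y)F^*(y,x).\]
\end{proposition}

\begin{proof}
The matrix $B_t(x,x')=\EE\sgn(v_t(x)-v_t(x'))$ is skew-symmetric, and $B_0=S$. Write $B=B_{t-1}$ and $\ba=\ba_{i_t}$. The permutation matrix of $s_{i_t}$ is $I-\ba\ba^\top$, and $\ba^\top B\ba=0$. Therefore,
\[B_t=(1-p)B+p(I-\ba\ba^\top)B(I-\ba\ba^\top)=B-p(\ba\ba^\top B+B\ba\ba^\top)=A_{i_t}BA_{i_t}.\]
So $B_K=MSM^\top$. Summing over pairs gives $\langle S,B_K\rangle=n(n-1)-4\,\EE\inv(v)$. Finally, we have $\langle S,MSM^\top\rangle=\langle SM,MS\rangle$, where $(MS)(x,y)=F(x,y)$ and $(SM)(x,y)=-F^*(y,x)$.
\end{proof}

We also need to know how one letter changes the Euclidean norm.

\begin{lemma}\label{lem:energy}
Let $f\in\RR^n$, $r\in\RR$, and $f'=A_if+pr\,\ba_i$. Then
\[2\big(\|f'\|^2-\|f\|^2\big)=\langle f',\ba_i\rangle^2-\langle f,\ba_i\rangle^2\le\theta r^2.\]
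If $r=0$, then $\|f\|^2-\|f'\|^2=2p(1-p)\langle f,\ba_i\rangle^2$.
\end{lemma}

\begin{proof}
Only the component along $\ba_i$ changes, and $\|\ba_i\|^2=2$. If $z=\langle f,\ba_i\rangle$, then $\langle f',\ba_i\rangle=(1-2p)z+2pr$. The maximum of $((1-2p)z+2pr)^2-z^2$ over $z$ is $\theta r^2$. For $r=0$, this expression is $-4p(1-p)z^2$.
\end{proof}

\section{Alternating Words}\label{sec:alt}

In this section, $\ww$ is alternating and $L=1/(1-p)=1+\theta$.

\subsection{Unfolding a Pipe}
We put coordinates on the pipe dream of \cite[Section~1.2]{Defant}. Choose lattice points $P_1,\dots,P_{n-1}$, with $P_i$ on the line $X-Y=i$, as follows. Set $P_{i+1}=P_i+(0,-1)$ if the first letter of $\ww$ in $\{s_i,s_{i+1}\}$ is $s_{i+1}$, and set $P_{i+1}=P_i+(1,0)$ otherwise. Put $P_0=P_1+(0,1)$, $P_n=P_{n-1}+(1,0)$, $\occ_0=\occ_1$, and $\occ_n=\occ_{n-1}$. Let $Q_i=P_i+(\occ_i,\occ_i)$. Because $\ww$ alternates, both $P$ and $Q$ are lattice paths with east and south steps.

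The $k$-th occurrence of $s_i$ corresponds to the unit box with southwest corner $P_i+(k-1,k-1)$. Pipes travel north and east. A pipe goes straight through a box if its letter is kept, and turns otherwise. It always turns in the boxes bisected by the two \emph{walls} $X-Y=0$ and $X-Y=n$. The pipe that starts at the midpoint of $P_{x-1}P_x$ ends at the midpoint of $Q_{y-1}Q_y$, where $y=v^{-1}(x)$.

Reflecting repeatedly in the walls extends $P$ and $Q$ to bi-infinite paths with east and south steps. It also extends $\occ_i$ to an even, $2n$-periodic, $1$-Lipschitz function on $\ZZ$. Now declare each box of the plane independently to be ``straight'' with probability $p$ and ``turn'' otherwise. Start a pipe at the midpoint of $P_{x-1}P_x$, and define $T_x\in\ZZ$ so that it meets $Q$ at the midpoint of $Q_{T_x-1}Q_{T_x}$.

Fold this pipe back into the strip between the walls. Both kinds of box are invariant under the reflections. The folded pipe turns in every box bisected by a wall, whatever that box contains. It never visits a box twice, since $X+Y$ increases along it. So it has the law of the original pipe. Writing $\rho(z)=\dist(z,2n\ZZ)$, we conclude that
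\begin{equation}\label{eq:fold}
\rho(T_x-\tfrac12)\ \text{ has the same law as }\ v^{-1}(x)-\tfrac12.
\end{equation}

Let $G_\tau(r)=\PP(\sqrt{2\tau}Z\le r)$ for $\tau\geq0$.

\begin{lemma}\label{lem:variance}
Let $\tau\ge0$, and let $\tilde\tau\colon\RR\to[0,\infty)$ be measurable with $|\tilde\tau(r)-\tau|\le2\theta|r|$ for $|r|\ge1$. Then $\int_\RR|G_{\tilde\tau(r)}(r)-G_\tau(r)|\,dr\le2+4\theta$.
\end{lemma}

\begin{proof}
The interval $[-1,1]$ contributes at most $2$. For $r>0$, let $q_\pm(r)=\PP\big(Z\sqrt{2(\tau\pm2\theta r)_+}>r\big)$. The integrand is at most $q_+(r)-q_-(r)$ for $r\ge1$. The event defining $q_\pm(r)$ says that $Z>0$ and $r<\pm2\theta Z^2+\sqrt{4\theta^2Z^4+2\tau Z^2}$. Hence $\int_0^\infty(q_+-q_-)=\EE[4\theta Z^2;Z>0]=2\theta$. Negative $r$ are handled symmetrically.
\end{proof}

We use Nagaev's nonuniform Berry--Esseen theorem \cite{Nagaev}: if $S_u$ is a sum of $u\geq1$ independent copies of a centered variable with variance $s^2>0$ and third absolute moment $\mu$, then
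\begin{equation}\label{eq:Nagaev}
|\PP(S_u\le r)-\PP(s\sqrt u\,Z\le r)|\le\frac{Cu\mu}{(s\sqrt u+|r|)^3}\qquad(r\in\RR).
\end{equation}

\begin{lemma}\label{lem:pipe}
For each $x\in[n]$, we have $W\big(T_x,\,x+\sqrt{2\theta\occ_x}\,Z\big)=O(L)$.
\end{lemma}

\begin{proof}
Suppose first that $P_{x-1}P_x$ is vertical, and write $P_x=(X_0,Y_0)$. In each column, independently, the pipe rises $0$ rows with probability $p$ and rises $k\ge1$ rows with probability $(1-p)^2p^{k-1}$. Let $u+S_u$ be its rise over the first $u$ columns. Then $S_u$ is a sum of $u$ independent, identically distributed centered variables. Each has variance $2\theta$ and third absolute moment $p(2+6\theta+6\theta^2)\le6\theta L$.

Given $r\in\RR$, let $j=x+\lfloor r\rfloor$, and write $Q_j=(X_0+u,\,Y_0+u+x-j)$. Since $Q$ has unit steps, $|u-\occ_x|\le|j-x|$. If $u\ge0$, then $T_x\le j$ exactly when the pipe passes above $Q_j$, that is, when $S_u\ge x-j$. If $u<0$, then $r<0$ and $T_x\le j$ is impossible, so the same description holds after we replace $u$ by $0$. If $P_{x-1}P_x$ is horizontal, we argue in the same way with rows. In all cases,
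\[\PP(T_x-x\le r)=\PP(\pm S_u\le r)\quad\text{for an integer }u=u(r)\ge0\text{ with }|u-\occ_x|\le|r|+1.\]

Put $\tau=\theta\occ_x$ and $\tilde\tau(r)=\theta u(r)$. These satisfy the hypothesis of Lemma~\ref{lem:variance}. For $|r|\ge4L$, we have $\tilde\tau(r)+r^2\ge\tau+r^2/2$, so \eqref{eq:Nagaev} gives
\[|\PP(T_x-x\le r)-G_{\tilde\tau(r)}(r)|\le CL\,\frac{\tau+\theta|r|}{(\tau+r^2)^{3/2}}.\]
The integral of the right side over $|r|\ge4L$ is $O(L)$. The range $|r|<4L$ trivially contributes $O(L)$. Now apply Lemma~\ref{lem:variance}.
\end{proof}

Let $\tau(\cdot)$ be the piecewise linear function on $\RR$ with $\tau(i)=\theta\occ_i$ for $i\in\ZZ$. It is even, $2n$-periodic, and $\theta$-Lipschitz. For $a,b\in[0,n]$, let $\Phi_\tau(a,b)=\EE\sgn(\rho(a+\sqrt{2\tau}Z)-b)$.

\begin{lemma}\label{lem:continuum}
We have
\[4\,\EE\inv(v)=n^2+\int_0^n\!\!\int_0^n\Phi_{\tau(a)}(a,b)\,\Phi_{\tau(a)}(b,a)\,db\,da+O(nL).\]
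\end{lemma}

\begin{proof}
Let $a\in(0,n]$ and $x=\lceil a\rceil$. Since $|\tau(a)-\tau(x)|\le\theta$ and $\rho$ is $1$-Lipschitz, Lemma~\ref{lem:pipe} and \eqref{eq:fold} give $W\big(v^{-1}(x),\rho(a+\sqrt{2\tau(a)}Z)\big)=O(L)$. The functions $F^*(x,b)$ and $F^*(x,\lceil b\rceil)$ of $b$ differ by at most $1$ in $L^1$. Hence
\[\int_0^n|F^*(\lceil a\rceil,\lceil b\rceil)-\Phi_{\tau(a)}(a,b)|\,db=O(L).\]
The reversed word is alternating and has the same multiplicities, so this also holds for $F$. All these functions are bounded by $1$. Proposition~\ref{prop:exact} therefore gives the stated formula, but with $\Phi_{\tau(b)}(b,a)$ as the second factor.

To change that factor, note that for $a\ne b$,
\[\Phi_\tau(b,a)=1-2\sum_{k\in\ZZ}\big(G_\tau(2kn+a-b)-G_\tau(2kn-a-b)\big).\]
As $a$ runs over $[0,n]$, the points $z=2kn\pm a$ cover $\RR$ once, and $\tau(z)=\tau(a)$. By Lemma~\ref{lem:variance},
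\[\int_0^n|\Phi_{\tau(a)}(b,a)-\Phi_{\tau(b)}(b,a)|\,da\le2\int_\RR|G_{\tau(z)}(z-b)-G_{\tau(b)}(z-b)|\,dz=O(L).\qedhere\]
\end{proof}

\subsection{Evaluating the Integral}
Let $\chi(z)=\sgn\sin(\pi z/2n)$. Let $q_\tau(z)$ be the probability that a standard Brownian motion started at $z$ avoids $2n\ZZ$ up to time $4\tau$. The function $q_\tau$ is even and $2n$-periodic, and it decreases with $\tau$. The reflection principle gives
\[\EE\,\chi(z+2\sqrt\tau Z)=\chi(z)q_\tau(z).\]
Average this identity over $z\in(0,2n)$. Using the series $\chi(z)=\frac4\pi\sum_{k\text{ odd}}\frac1k\sin\frac{k\pi z}{2n}$, we find that $q_\tau$ has mean $\Psi(\tau/n^2)$. On the other hand, the average of $\chi(z+y)$ is $1-\dist(y,4n\ZZ)/n$. Thus $1-\Psi(s)=\EE\dist(2\sqrt sZ,4\ZZ)$. Since $2|y|-2y^2\le\dist(2y,4\ZZ)\le2|y|$, we get
\begin{equation}\label{eq:Psi}
2\sqrt{2s/\pi}-2s\le1-\Psi(s)\le2\sqrt{2s/\pi}.
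\end{equation}
This implies \eqref{eq:Gamma}, because $\Gamma=\frac12(1-\Psi)-\frac14(1-\Psi)^2$. Both $\Psi$ and $\Psi^2$ are positive combinations of decaying exponentials. So $1-\Psi$ and $\Gamma$ are concave and increasing, and they vanish at $0$.

We write $*$ for convolution on $\RR/2n\ZZ$.

\begin{lemma}\label{lem:convolution}
For $\tau\ge0$ and $a\in(0,n)$, we have $\int_0^n\Phi_\tau(a,b)\Phi_\tau(b,a)\,db=-\frac12(q_\tau*q_\tau)(2a)$.
\end{lemma}

\begin{proof}
Both sides equal $-n$ if $\tau=0$, so assume $\tau>0$. The density $k(a,b)$ of $\rho(a+\sqrt{2\tau}Z)$ at $b$ is symmetric in $a$ and $b$. Hence $\Phi_\tau(b,a)=\int_0^n\sgn(a'-a)k(a',b)\,da'$. With $Z'$ an independent copy of $Z$, the left side of the lemma becomes
\[\int_0^n\sgn(a'-a)\,\EE\sgn\big(\rho(a+\sqrt{2\tau}Z)-\rho(a'+\sqrt{2\tau}Z')\big)\,da'.\]
For all real $z$ and $z'$,
\[\sgn(\rho(z)-\rho(z'))=\sgn\left(\cos\frac{\pi z'}n-\cos\frac{\pi z}n\right)=\chi(z-z')\chi(z+z').\]
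Since $Z-Z'$ and $Z+Z'$ are independent, the expectation above is $\sgn(a-a')q_\tau(a-a')q_\tau(a+a')$. The product $q_\tau(a-a')q_\tau(a+a')$ is even in $a'$, so its integral over $[0,n]$ is half of its integral over a period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $\bar q_\tau=1-q_\tau$ and $m(\tau)=\int_0^{2n}\bar q_\tau=2n(1-\Psi(\tau/n^2))$. By concavity and \eqref{eq:Psi}, we have $(m^2)'=2mm'\le2m^2/\tau\le64/\pi$. Expanding gives
\[(q_\tau*q_\tau)(2a)-2n\Psi(\tau/n^2)^2=(\bar q_\tau*\bar q_\tau)(2a)-\frac{m(\tau)^2}{2n}.\]
Each of the two terms on the right increases with $\tau$. For fixed $\tau$, each has integral $m(\tau)^2/2$ over $a\in[0,n]$. Now substitute $\tau=\tau(a)$, and let $\tau_-$ and $\tau_+$ be the minimum and maximum of $\tau(\cdot)$. Both integrals lie between $m(\tau_-)^2/2$ and $m(\tau_+)^2/2$. Since $\tau_+-\tau_-\le\theta n$, they differ by $O(\theta n)$. Lemmas~\ref{lem:continuum} and~\ref{lem:convolution} now give
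\[\EE\inv(v)=n\int_0^n\Gamma\big(\tau(a)/n^2\big)\,da+O(nL).\]
By concavity and \eqref{eq:Gamma}, we have $n|\Gamma(\tau/n^2)-\Gamma(\tau'/n^2)|\le\sqrt{|\tau-\tau'|}$. So we may replace the integral by the sum over $a=1,\dots,n$, at a total cost of $n\sqrt\theta\le nL$. The term $a=n$ contributes at most $n/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt}]
We have $|\occ_i-K/(n-1)|\le n$ for all $i$, so Theorem~\ref{thm:alt} gives (1). If $K=o(n^3)$, then $\max_i\occ_i=o(n^2)$, and (2) follows from Theorem~\ref{thm:alt} and \eqref{eq:Gamma}. Otherwise, $K/n^3\to\lambda\in(0,\infty]$ along a subsequence. There \eqref{eq:Defant} contradicts (1), because $\Gamma(\theta\lambda)<\sqrt{2\theta\lambda/\pi}$.
\end{proof}

\section{Weighted Words}\label{sec:weights}

Now let $\ww$ be arbitrary. Put $\tau_t=\theta\eff_t$, $c_t=\theta\omega_t$, and $\kappa_t(x)=\tau_t(x)-\tau_t(x-1)$ for $x\in[n]$. Then $\alpha_t=\kappa_{t-1}(i_t)$, $\beta_t=\kappa_{t-1}(i_t+1)$, and
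\begin{equation}\label{eq:kappa}
c_t=p(1+\beta_t-\alpha_t+\varepsilon_t),\qquad\kappa_t=\kappa_{t-1}+c_t\ba_{i_t}=A_{i_t}\kappa_{t-1}+p(1+\varepsilon_t)\ba_{i_t}.
\end{equation}
If every letter is balanced, then the vectors $(x+\kappa_t(x))_x$ satisfy \eqref{eq:evolve}. In that case, $\kappa_t(x)=\EE v_t(x)-x$ and $\tau_t(i)=\EE\sum_{x\le i}(v_t(x)-x)\ge0$. This proves the claims about the canonical weighting made in the introduction.

Fix a weighting with $\delta\le1$, and write $\tau=\tau_K$ and $\kappa=\kappa_K$. The definition of $\delta$ gives $\delta\sigma\ge1$. Set
\[\ell=\sigma\sqrt\delta\ \ge1.\]
Recall that $\theta K=n\sigma^2$.

\begin{lemma}\label{lem:apriori}
We have $\sum_i\tau(i)\le2n\sigma^2$, $\ \sum_x\EE(v(x)-x)^2\le4n\sigma^2$, and $\sum_x|\kappa(x)|=O(n\ell)$.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, $\|\kappa_t\|^2-\|\kappa_{t-1}\|^2=2c_t(1+\varepsilon_t)-2c_t^2/\theta$. Summing over $t$ gives $\sum c_t^2\le\theta\sum c_t(1+\varepsilon_t)$. By Cauchy--Schwarz, $\sum c_t^2\le\theta^2\sum(1+\varepsilon_t)^2\le4\theta^2K$, so $\sum_i\tau(i)=\sum c_t\le2\theta K$.

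This argument also applies to the canonical weighting, for which $2\sum_i\tau(i)=\sum_x\EE(v(x)-x)^2$ by summation by parts. That proves the second bound.

For the third bound, write $\alpha^4+\beta^4=\frac18(y^4+6y^2z^2+z^4)$ with $y=\alpha+\beta$ and $z=\alpha-\beta$. The $t$-th letter preserves $y$. It increases $|z|$ by at most $2|1+\varepsilon_t|$, and by Lemma~\ref{lem:energy} it increases $z^2$ by at most $\theta(1+\varepsilon_t)^2$. Using Cauchy--Schwarz again,
\[\sum_x\kappa(x)^4\le C\theta\sum_t(1+\varepsilon_t)^2\big(\alpha_t^2+\beta_t^2+(1+\varepsilon_t)^2\big)\le C\theta K\delta^2\sigma^2=Cn\ell^4.\]
H\"older's inequality completes the proof.
\end{proof}

For $z\in\RR$ and $s\ge0$, let
\[U(z,s)=\EE\,\big|z+\sqrt{2(s+\ell^2)}\,Z\big|.\]
Then $U_s=U_{zz}$ is twice a Gaussian density in $z$. So $U$ is $1$-Lipschitz in each variable, and $\|\partial_z^kU(\cdot,s)\|_{L^2}\le C\ell^{3/2-k}$ for $k=2,3,4$. We approximate $F_t(x,y)=\EE\sgn(v_t(x)-y)$ by
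\[\widehat F_t(x,y)=U(x-y,\tau_t(x))-U(x-1-y,\tau_t(x-1)),\]
and we write $\widehat F=\widehat F_K$.

\begin{lemma}\label{lem:L2}
We have $\sum_x\int_\RR|F(x,y)-\widehat F(x,y)|^2\,dy=O(n\ell)$.
\end{lemma}

\begin{proof}
At time $0$, each $x$ contributes $O(\ell)$. For fixed $y$, the vectors $F_t(\cdot,y)$ satisfy \eqref{eq:evolve}. With $i=i_t$, $z=i-y$, and $s=\tau_{t-1}(i)$, we have
\[\widehat F_t(\cdot,y)=A_i\widehat F_{t-1}(\cdot,y)+p\,r_t(y)\,\ba_i,\]
where
\[r_t(y)=\frac{U(z,s+c_t)-U(z,s)}p-\big(U(z+1,s+\beta_t)-2U(z,s)+U(z-1,s-\alpha_t)\big).\]
Apply Taylor's formula at $(z,s)$ with integral remainder. All segments involved lie in the half-plane $s\geq0$, by the definition of a weighting. The leading part is
\[(c_t/p)U_s-U_{zz}-(\beta_t-\alpha_t)U_s=\varepsilon_tU_{zz}.\]
The remainder consists of averages of $U_{zzz}$, with coefficients $O(1+|\alpha_t|+|\beta_t|)$, and averages of $U_{zzzz}$, with coefficients $O(1+\alpha_t^2+\beta_t^2+c_t^2/p)$. By \eqref{eq:kappa}, $c_t^2/p\le C(1+\alpha_t^2+\beta_t^2+\varepsilon_t^2)$. Minkowski's inequality therefore gives
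\[\|r_t\|_{L^2}^2\le C\left(\frac{\varepsilon_t^2}{\ell}+\frac{1+\alpha_t^2+\beta_t^2}{\ell^3}+\frac{1+\alpha_t^4+\beta_t^4+\varepsilon_t^4}{\ell^5}\right).\]
It follows that
\[\theta\sum_t\|r_t\|_{L^2}^2\le Cn\sigma^2\left(\frac{\delta^2}\ell+\frac{\delta^2\sigma^2}{\ell^3}+\frac{\delta^4\sigma^4}{\ell^5}\right)=Cn\ell(\delta+1+\delta).\]
Apply Lemma~\ref{lem:energy} to $\widehat F_t(\cdot,y)-F_t(\cdot,y)$, sum over $t$, and integrate over $y$.
\end{proof}

\begin{lemma}\label{lem:L1}
Both $\sum_x\int_\RR|F(x,y)-\widehat F(x,y)|\,dy$ and $\sum_xW\big(v(x),\,x+\sqrt{2\tau(x)}Z\big)$ are $O(\delta^{1/6}n\sigma)$.
\end{lemma}

\begin{proof}
Let $F^\circ(x,y)=\EE\sgn(x+\sqrt{2\tau(x)}Z-y)$. Replacing $\tau(x-1)$ by $\tau(x)$ in $\widehat F(x,y)$ changes it by $2|\kappa(x)|$ in $L^1(dy)$. The result is $\EE\sgn(x-\xi+\sqrt{2(\tau(x)+\ell^2)}Z-y)$, where $\xi$ is uniform on $[0,1]$ and independent of $Z$. This is within $O(\ell)$ of $F^\circ(x,y)$ in $L^1(dy)$. By Lemma~\ref{lem:apriori},
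\[\sum_x\int_\RR|\widehat F-F^\circ|\,dy=O(n\ell).\]
Let $R>0$. By Lemma~\ref{lem:L2} and Cauchy--Schwarz, $\sum_x\int_{|y-x|\le R}|F-\widehat F|\,dy=O(n\sqrt{R\ell})$. By Chebyshev's inequality and Lemma~\ref{lem:apriori},
\[\sum_x\int_{|y-x|>R}|F-F^\circ|\,dy\le\frac CR\sum_x\big(\EE(v(x)-x)^2+\tau(x)\big)=O(n\sigma^2/R).\]
Take $R=\sigma\delta^{-1/6}$. All three errors are then $O(\delta^{1/6}n\sigma)$. This bounds $\sum_x\int|F-F^\circ|$ and $\sum_x\int|F-\widehat F|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $\mathcal E=\delta^{1/6}n\sigma=\delta^{1/6}\sqrt{\theta nK}$, and note that $n\le n\ell\le\mathcal E$. For $j\in[n]$ and $y\in(j-1,j)$, we have $F(x,y)=F(x,j)+M(x,j)$. Since $|F^*|\le1$, Proposition~\ref{prop:exact} and Lemma~\ref{lem:L1} give
\[4\,\EE\inv(v)=n^2+\sum_{j=1}^n\int_{j-1}^j\sum_{x=1}^n\widehat F(x,y)F^*(j,x)\,dy+O(\mathcal E).\]
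Fix $j$ and $y$. Put $h(i)=U(i-y,\tau(i))$ and $x'=v^{-1}(j)$. The innermost sum telescopes:
\[\EE\sum_x\sgn(x'-x)\big(h(x)-h(x-1)\big)=\EE\big[h(x'-1)+h(x')\big]-h(0)-h(n).\]
Here $h(0)+h(n)=n+O(\ell)$, because $\tau(0)=\tau(n)=0$. Also,
\[h(x'-1)+h(x')=2U(x'-j,\tau(x'))+O(1+|\kappa(x')|).\]
As $j$ runs over $[n]$, so does $x'$. By Lemma~\ref{lem:apriori},
\[4\,\EE\inv(v)=2\sum_x\EE\,U(x-v(x),\tau(x))+O(\mathcal E).\]
Since $U$ is $1$-Lipschitz, Lemma~\ref{lem:L1} lets us replace $v(x)$ by $x+\sqrt{2\tau(x)}Z$. The summand becomes $\sqrt{4\tau(x)+2\ell^2}\;\EE|Z|=2\sqrt{2\tau(x)/\pi}+O(\ell)$.
\end{proof}

\section{Reduced Words}\label{sec:reduced}

Both bounds in Theorem~\ref{thm:reduced} use the following setup. Fix $j\in[n-1]$, and let
\[u_t(x)=\PP(v_t(x)>j),\qquad g_t=u_{t-1}(i_t+1)-u_{t-1}(i_t).\]
By \eqref{eq:evolve}, $u_t=u_{t-1}+pg_t\ba_{i_t}$. We have $\langle u_0,u_0-u_K\rangle=H_j$ and $\|u_K-u_0\|_1=2H_j$. Lemma~\ref{lem:energy} gives $\|u_0\|^2-\|u_K\|^2=2p(1-p)\sum_tg_t^2$, so
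\begin{equation}\label{eq:dissipation}
p(1-p)\sum_tg_t^2+\tfrac12\|u_K-u_0\|^2=H_j.
\end{equation}

\subsection{The Upper Bound}
We use the Golden--Thompson inequality \cite{Golden,Thompson}, which says that $\tr e^{B+B'}\le\tr(e^Be^{B'})$ for real symmetric matrices $B$ and $B'$.

\begin{proof}[Proof of Theorem~\ref{thm:reduced}(1)]
Let $J(i)=\sum_{x\le i}(u_K-u_0)(x)=p\sum_{t:\,i_t=i}g_t$. Then $J(0)=J(n)=0$ and $J(j)=H_j$. Choose real numbers $m_i>\occ_i$, and let $V$ be the diagonal matrix with entries $V_i=1/(\theta m_i)$ for $i\in[n-1]$. Let $D$ be the $(n-1)\times(n-1)$ matrix with $1$ on the diagonal, $-\frac12$ next to it, and $0$ elsewhere.

By Cauchy--Schwarz, $\langle J,VJ\rangle\le p(1-p)\sum_tg_t^2$. Also, $\langle J,DJ\rangle=\frac12\|u_K-u_0\|^2$. So \eqref{eq:dissipation} gives $\langle J,(V+D)J\rangle\le J(j)$. Combining this with $J(j)^2\le(V+D)^{-1}(j,j)\,\langle J,(V+D)J\rangle$, we obtain
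\[H_j\le(V+D)^{-1}(j,j).\]
The matrix $-D$ generates the rate-one simple random walk killed at $0$ and $n$. Its return probabilities are at most those of the walk on $\ZZ$. Summing over $j$ and using Golden--Thompson,
\begin{align*}
\sum_jH_j\le\int_0^\infty\tr e^{-s(V+D)}\,ds&\le\sum_i\int_0^\infty e^{-sV_i}\,\frac1{2\pi}\int_{-\pi}^\pi e^{-s(1-\cos k)}\,dk\,ds\\
&=\sum_i\frac1{\sqrt{V_i^2+2V_i}}\le\sum_i\sqrt{\theta m_i/2}.
\end{align*}
Let $m_i\to\occ_i$, and apply \eqref{eq:DG}.
\end{proof}

\subsection{The Lower Bound}
Let $\ww$ be a reduced word for $w$, let $\pi_t=s_{i_1}\cdots s_{i_t}$, and write $d_j=d_j(w)$. Each letter swaps an increasing pair of entries, so $d_j(\pi_t)$ is nondecreasing in $t$. Note that $d_j(\pi_t)$ also counts the entries at most $j$ in positions greater than $j$. Moreover, $|d_{j+1}-d_j|\le1$. The next lemma is in the spirit of the Alon--Gy\H{o}ri bound \cite{AG} on the crossings in the lowest levels of an arrangement.

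\begin{lemma}\label{lem:charge}
We have $d_{i_t}\ge1$ for all $t$, and $\sum_td_{i_t}^{-1/2}\le6\sum_j\sqrt{d_j}$.
\end{lemma}

\begin{proof}
Suppose the $t$-th letter is $s_i$ and swaps the entries $a<b$. We assign to it a pair $(j,k)$ as follows.
\begin{itemize}
\item If $a\le i<b$, let $j=i$ and $k=d_i(\pi_t)$.
\item If $b\le i$, let $j=b$, and let $k$ count the entries smaller than $b$ to the right of $b$ in $\pi_t$. These lie in positions greater than $i$.
\item If $a>i$, let $j=a-1$, and let $k$ count the entries larger than $a$ to the left of $a$ in $\pi_t$. These lie in positions at most $i$.
\end{itemize}
In each case, $1\le k\le\min\{d_i(\pi_t),d_j(\pi_t)\}\le\min\{d_i,d_j\}$. For a given case and a given $j$, the quantity defining $k$ never decreases with time, and it increases at the letter in question. So each pair is used at most once in each case. Hence $\sum_td_{i_t}^{-1/2}\le3\sum_j\sum_{k\le d_j}k^{-1/2}\le6\sum_j\sqrt{d_j}$.
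\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}(2)]
Let $\mathcal D=\sum_j\sqrt{d_j}$ and $\mathcal H=\sum_jH_j$. Only the letters $s_i$ change $d_i(\pi_t)$, each by at most $1$, so $d_i\le\occ_i$. Lemma~\ref{lem:charge} and Cauchy--Schwarz give $\sum_i\sqrt{\occ_i}\le\sqrt6\,\mathcal D$. By \eqref{eq:DG}, it remains to prove that $\mathcal H\ge c\,p(1-p)\mathcal D$.

Fix a smooth function $\eta\colon\RR\to[0,1]$ supported in $[-1,1]$ with $\eta(0)=1$. Fix $j$ with $d_j\ge1$. Call a letter $s_i$ \emph{near} if $|i-j|\le2\sqrt{d_j}$, and let $N_j$ be the number of near letters in $\ww$. For $0\le i\le n$ and $x\in[n]$, define
\[h_t(i)=|\{x'\le i:\pi_t(x')>j\}|,\qquad f_t(i)=\eta\Big(\frac{i-j}{\sqrt{d_j}}\Big)h_t(i),\qquad\phi_t(x)=f_t(x)-f_t(x-1).\]
The function $h_t$ is $1$-Lipschitz, and $h_t(j)\le d_j$. So $h_t(i)\le4d_j$ for $|i-j|\le3\sqrt{d_j}$. The product rule for differences now shows that $|\phi_t(x)|\le C\sqrt{d_j}$ and $|\langle\ba_i,\phi_t\rangle|\le C$. Also, $\phi_t-\phi_{t-1}=\gamma_t\ba_{i_t}$ with $|\gamma_t|\le1$. Both $\gamma_t$ and $\langle\ba_{i_t},\phi_t\rangle$ vanish unless the $t$-th letter is near. We compute that
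\[\langle u_t,\phi_t\rangle-\langle u_{t-1},\phi_{t-1}\rangle=g_t\big(p\langle\ba_{i_t},\phi_t\rangle-\gamma_t\big).\]
Summing over $t$ and using Cauchy--Schwarz and \eqref{eq:dissipation}, we get
\[|\langle u_K,\phi_K\rangle-\langle u_0,\phi_0\rangle|\le C\sqrt{\frac{N_jH_j}{p(1-p)}}.\]
On the other hand, $\langle u_0,\phi_t\rangle=f_t(n)-f_t(j)$, and $f_t(n)$ does not depend on $t$. So $\langle u_0,\phi_K-\phi_0\rangle=-d_j$. Finally, $|\langle u_K-u_0,\phi_K\rangle|\le C\sqrt{d_j}H_j$. Combining these three facts and dividing by $\sqrt{d_j}$ yields
\begin{equation}\label{eq:local}
\sqrt{d_j}\le CH_j+C\sqrt{\frac{N_j}{d_j}\cdot\frac{H_j}{p(1-p)}}.
\end{equation}

If $d_i,d_j\ge1$ and $|i-j|\le2\sqrt{d_j}$, then $|d_i-d_j|\le2\sqrt{d_j}$, so $d_i/3\le d_j\le9d_i$. Thus a letter $s_i$ is near for $O(\sqrt{d_i})$ values of $j$. By Lemma~\ref{lem:charge},
\[\sum_{j:\,d_j\ge1}\frac{N_j}{d_j}\le C\sum_td_{i_t}^{-1/2}\le C\mathcal D.\]
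Summing \eqref{eq:local} over $j$ gives $\mathcal D\le C\mathcal H+C\sqrt{\mathcal D\mathcal H/(p(1-p))}$, which implies the desired bound.
\end{proof}

\subsection{A Reduced Word with a Different Constant}
In this subsection, $p$ is fixed, and implied constants may depend on $p$. Let $n=2m$, and call $i$ \emph{marked} if $i\equiv m+1\pmod2$. For $k\in[m]$, let $I_k=\{m-k+2,\dots,n-k\}$. Let $\mathsf l_k$ be the product of the $s_i$ with $i\in I_k$ marked, and let $\mathsf r_k=s_1s_2\cdots s_{n-k}$. We consider
\[\ww=\mathsf l_1\mathsf r_1\,\mathsf l_2\mathsf r_2\cdots\mathsf l_m\mathsf r_m,\]
and we call $\mathsf l_k\mathsf r_k$ the $k$-th \emph{round}.

The factor $\mathsf r_k$ carries the entry $k$ from position $1$ to position $n-k+1$. Before the $k$-th round, the $m$ largest entries occupy positions $m-k+2,\dots,n-k+1$. On these entries, $\mathsf l_1,\dots,\mathsf l_m$ act as the $m$ layers of the odd--even reduced word of \cite[Example~1.3]{Defant}, which reverses them. So $\ww$ represents the decreasing permutation. Its length is $\sum_k(n-k)+\binom m2=\binom n2$, so it is reduced.

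\begin{proof}[Proof of Theorem~\ref{thm:reduced}(3)]
Let
\[\nu_k(i)=|\{k'\le k:i\in I_{k'}\}|=\big(\min\{k,n-i\}-\max\{0,m-i+1\}\big)_+.\]
Put $\lambda=(1-3p)/(6p)$. Let $b(i)=|\lambda|+\lambda$ for marked $i$, and let $b(i)=|\lambda|$ for unmarked $i$. With $R=\log n$, define
\[f_k(i)=\min\Big\{Ri,\ \min\{k,n-i\}+\tfrac13\nu_k(i)+b(i)\mathbf 1_{\nu_k(i)>0}\Big\}\qquad(0\le k\le m,\ 0\le i\le n).\]
Then $f_k\ge0$ and $f_0=0$, and $f_k(i)=f_{k-1}(i)$ unless $1\le i\le n-k$. Give each letter of $\mathsf l_k$ weight $2/3$. Weight the letters of $\mathsf r_k$ so that $\eff=f_k$ after the $k$-th round. This is a weighting, and all its weights are $O(1)$.

Consider a letter $s_i$ in a round $k\ge2$ such that $i>n/R+1$ and $i$ is at distance more than $4$ from $m-k$, $m$, and $n-k$. Let $\Delta$ be the second difference in \eqref{eq:balance}. If $i\notin I_k$, then the letter has weight $1$ and $\Delta=1$, so it is balanced. If $i\in I_k$, then on $\{i-1,i,i+1\}$, the function $f_{k-1}-b$ is affine and $f_k=f_{k-1}+4/3$. This leaves three possibilities:
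\[\begin{array}{l|c|c}
\text{letter}&\text{weight}&\Delta\\\hline
\text{in }\mathsf l_k&2/3&-2\lambda\\
\text{in }\mathsf r_k\text{, marked}&2/3&-2\lambda\\
\text{in }\mathsf r_k\text{, unmarked}&4/3&2\lambda+2
\end{array}\]
Since $2p\lambda=\frac13-p$, equation \eqref{eq:balance} holds in each row.

So only $O(n^2/R)$ letters are unbalanced. For large $n$, the outer minimum in $f_k$ switches between its two arguments at most once as $i$ increases. Hence $\varepsilon_t=O(1)$, except for $O(1)$ letters per round with $\varepsilon_t=O(R)$. Also, $\alpha_t$ and $\beta_t$ are $O(R)$. Therefore $\delta^4=O(1/R+R^4/n)\to0$, and Theorem~\ref{thm:weights} applies.

For $i>n/R$, we have $f_m(i)=\min\{m,n-i\}+\frac13\min\{i,n-i\}+O(1)$. Thus
\[\frac1{m^{3/2}}\sum_i\sqrt{\eff_K(i)}\to\int_0^1\Big(\sqrt{1+y/3}+\sqrt{4y/3}\Big)dy=\frac{20}{3\sqrt3}-2.\]
In contrast, $\occ_i=\min\{m,n-i\}$ for unmarked $i$, and $\occ_i=\min\{m,n-i\}+\nu_m(i)$ for marked $i$. Thus
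\[\frac1{m^{3/2}}\sum_i\sqrt{\occ_i}\to\frac12\int_0^1\Big(1+\sqrt{1+y}+\sqrt y+\sqrt{2y}\Big)dy=\frac{1+2\sqrt2}2.\]
Multiplying by $\sqrt{2\theta/\pi}\,m^{3/2}=\frac12\sqrt{\theta/\pi}\,n^{3/2}$ gives the two stated constants.
\end{proof}

\section{Concentration of the Number of Inversions}\label{sec:conc}

The following lemma is a discrete-time form of a standard property of the symmetric exclusion process \cite[Chapter~VIII]{Liggett}.

\begin{lemma}\label{lem:negative}
For every word and every $i$, the indicators $\zeta_x=\mathbf 1_{v(x)\le i}$ have pairwise nonpositive covariances.
\end{lemma}

\begin{proof}
We induct on the length of the word, and we append a letter $s_k$. Suppose a pair $\{x,x'\}$ meets $\{k,k+1\}$ in one element. Its new covariance is a convex combination of two old ones. For the pair $\{k,k+1\}$, the product $\zeta_k\zeta_{k+1}$ is unchanged. The two means keep their sum and move closer together, so their product does not decrease. All other pairs are unaffected.
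\end{proof}

\begin{lemma}\label{lem:maximal}
Let $\xi_1,\dots,\xi_N$ be $\{0,1\}$-valued variables with pairwise nonpositive covariances and total mean $H$. Then $\EE\max_j\big|\sum_{y\le j}(\xi_y-\EE\xi_y)\big|=O(1+H^{2/3})$.
\end{lemma}

\begin{proof}
Split $[N]$ greedily into at most $1+H^{1/3}$ intervals, each of total mean at most $1+H^{2/3}$. The partial sums of the $\xi_y$ and of their means are monotone. So the maximum is at most $1+H^{2/3}$ plus the sum of the absolute deviations of the interval totals. Each total has variance at most its mean. By Cauchy--Schwarz, the sum of the absolute deviations has expectation at most $\sqrt{(1+H^{1/3})H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $\Pi(x,y)=\mathbf 1_{v(x)=y}$, so that $M=\EE\Pi$. The bilinear form $\mathcal B(X,X')=\langle S,XSX'^\top\rangle$ is symmetric, and $\mathcal B(\Pi,\Pi)=n(n-1)-4\inv(v)$. By Proposition~\ref{prop:exact},
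\[4(\EE\inv(v)-\inv(v))=\mathcal B(\Pi+M,\Pi-M)=\sum_{x,y}(\Pi+M)(x,y)\sum_{x',y'}S(x,x')S(y,y')(\Pi-M)(x',y').\]
Let $R(i,j)=\sum_{x'\le i,\,y'\le j}(\Pi-M)(x',y')$. The rows and columns of $\Pi-M$ sum to zero. Hence the inner sum above equals the sum of $R(i,j)$ over $i\in\{x-1,x\}$ and $j\in\{y-1,y\}$. The rows of $\Pi+M$ sum to $2$, so
\[|\inv(v)-\EE\inv(v)|\le2\sum_{i=1}^{n-1}\max_j|R(i,j)|.\]
Fix $i$, and let $\zeta_y=\mathbf 1_{v^{-1}(y)\le i}$. Then $R(i,j)=\sum_{y\le j}(\zeta_y-\EE\zeta_y)=-\sum_{y>j}(\zeta_y-\EE\zeta_y)$. Each of the sequences $(1-\zeta_y)_{y\le i}$ and $(\zeta_y)_{y>i}$ has total mean $H_i$. Each has nonpositive covariances, by Lemma~\ref{lem:negative} applied to the reversed word. Lemma~\ref{lem:maximal} now gives $\EE\max_j|R(i,j)|=O(1+H_i^{2/3})$. Sum over $i$, and use H\"older's inequality and \eqref{eq:DG}.
\end{proof}

\section{Future Directions}\label{sec:future}

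\subsection{The Best Upper Bound}
Theorem~\ref{thm:reduced}(1) exceeds the main term in \eqref{eq:Defant} by a factor of $\sqrt\pi$. We suspect that $\EE\inv(v)\le\sqrt{2\theta/\pi}\sum_i\sqrt{\occ_i}$ for every word, but we have not been able to prove it. By Theorem~\ref{thm:alt}, this constant could not be lowered.

\subsection{Extremal and Random Reduced Words}
We do not know the smallest and largest limit points of $\EE\inv(v)/n^{3/2}$ over reduced words for the decreasing permutation. The words in Theorem~\ref{thm:reduced}(3) give a smaller constant than the staircase word. One may also ask whether a uniformly random reduced word admits a weighting with $\delta\to0$.

\subsection{Fluctuations}
For the staircase word with fixed $p$, Theorem~\ref{thm:conc} bounds the fluctuations of $\inv(v)$ by $O(n^{4/3})$. We expect the true order to be $n$. The problem of finding the variance, raised in \cite[Section~6.1]{Defant}, remains open.

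\begin{thebibliography}{99}

\bibitem{AG}
N. Alon and E. Gy\H{o}ri. The number of small semispaces of a finite set of points in the plane. \emph{J. Combin. Theory Ser. A}, {\bf 41} (1986), 154--157.

\bibitem{BLP}
A. Bensoussan, J.-L. Lions, and G. Papanicolaou. Asymptotic analysis for periodic structures. North-Holland, 1978.

\bibitem{BD}
N. Berestycki and R. Durrett. Limiting behavior for the distance of a random walk. \emph{Electron. J. Probab.}, {\bf 13} (2008), 374--395.

\bibitem{BM}
M. Bousquet-M\'elou. The expected number of inversions after $n$ adjacent transpositions. \emph{Discrete Math. Theor. Comput. Sci.}, {\bf 12} (2010), 65--88.

\bibitem{Defant}
C. Defant. Random subwords and pipe dreams. arXiv:2408.05182.

\bibitem{DJM}
C. Defant, P. Jiradilok, and E. Mossel. Random subwords and billiard walks in affine Weyl groups. arXiv:2501.11095.

\bibitem{DG}
P. Diaconis and R. L. Graham. Spearman's footrule as a measure of disarray. \emph{J. Roy. Statist. Soc. Ser. B}, {\bf 39} (1977), 262--268.

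\bibitem{EES}
H. Eriksson, K. Eriksson, and J. Sj\"ostrand. Expected number of inversions after a sequence of random adjacent transpositions. arXiv:math/0411197.

\bibitem{Golden}
S. Golden. Lower bounds for the Helmholtz function. \emph{Phys. Rev.}, {\bf 137} (1965), B1127--B1128.

\bibitem{HPS}
C. Hall, D. Puder, and W. F. Sawin. Ramanujan coverings of graphs. \emph{Adv. Math.}, {\bf 323} (2018), 367--410.

\bibitem{Liggett}
T. M. Liggett. Interacting particle systems. Springer, 1985.

\bibitem{MPPY}
A. H. Morales, G. Panova, L. Petrov, and D. Yeliussizov. Grothendieck shenanigans: permutons from pipe dreams via integrable probability. arXiv:2407.21653.

\bibitem{Nagaev}
S. V. Nagaev. Some limit theorems for large deviations. \emph{Theory Probab. Appl.}, {\bf 10} (1965), 214--235.

\bibitem{Thompson}
C. J. Thompson. Inequality with applications in statistical mechanics. \emph{J. Math. Phys.}, {\bf 6} (1965), 1812--1813.

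\bibitem{Wilson}
D. B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.}, {\bf 14} (2004), 274--325.

\end{thebibliography}
\end{document}
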